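\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp estimates for symmetric separation]{Sharp estimates for symmetric separation\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20; Secondary 46B04, 46B10}
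\keywords{Kottman constant, symmetric Kottman constant, Elton--Odell theorem, non-reflexive space, Tsirelson space}

\begin{abstract}
We prove a sharp quantitative form of the symmetric Kottman theorem: the Kottman constant $K$ and its symmetric counterpart $K^s$ satisfy
$$K(X)\leq K^s(X)\big(1+\tfrac12K(X^{**})(K^s(X)-1)\big)$$
for every infinite-dimensional Banach space $X$. In particular, $K^s(X)\geq\sqrt{K(X)}$. A family of renormings of Tsirelson's space shows that the inequality describes exactly which pairs $(K(X),K^s(X))$ with $1<K^s(X)\leq K(X)\leq2$ occur among reflexive spaces. These results answer three questions of Russo. We also show that $K^s(X)>1.348$ for every non-reflexive space, which solves a problem of H\'ajek, Kania, and Russo.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Kottman \cite{Kottman}, every infinite-dimensional Banach space contains infinitely many unit vectors at mutual distances greater than one. Elton and Odell \cite{EO} showed that these distances can be kept above $1+\e$, for some $\e>0$ depending on the space, and Castillo and Papini \cite{CaPa} asked whether this can be done for sums and differences at the same time. A sequence $(x_n)_{n=1}^\infty$ is called \emph{$\sigma$-separated} if $\|x_n-x_m\|\geq\sigma$ for $n\neq m$, and \emph{symmetrically $\sigma$-separated} if $\|x_n\pm x_m\|\geq\sigma$ for $n\neq m$. The \emph{Kottman constant} $K(X)$ and the \emph{symmetric Kottman constant} $K^s(X)$ are the suprema of those $\sigma$ for which the unit ball of $X$ contains a sequence of the respective kind. Thus $1\leq K^s(X)\leq K(X)\leq2$.\smallskip

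H\'ajek, Kania, and Russo \cite[Theorem~A]{HKR} found, in every infinite-dimensional Banach space, a sequence of unit vectors with $\|x_n\pm x_m\|>1$ for $n\neq m$. They also proved that $K^s(X)>1$ for several large classes of spaces. Russo \cite{Russo} then showed that $K^s(X)>1$ always holds; the analogous statement for unimodular complex scalars appeared recently in \cite[Theorem~5.1]{AA}.\smallskip

Since $K^s(\ell_p)=K(\ell_p)=2^{1/p}$ ($1\leq p<\infty$), no $\e$ works for all spaces. The natural quantitative question is therefore how much separation is lost when symmetry is required. Russo proved that $K^s(X)\geq\sqrt{K(X)}$ if $X$ is reflexive and has the non-strict Opial property, or if $X$ has a suppression $1$-unconditional basis. At the end of \cite[Section~2]{Russo} he asked whether this estimate is sharp, how large $K(X)-K^s(X)$ can be, and what the least value of $K^s(X)$ is when $K(X)=2$.\smallskip

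Our first main result compares the two constants with no assumption on the space. For $1\leq k\leq2$, let
$$\psi(k):=\frac{k-2+\sqrt{9k^2-4k+4}}{2k}$$
be the positive solution $s$ of the equation $k=s\big(1+\frac k2(s-1)\big)$. The function $\psi$ is the inverse of $s\mapsto\frac{2s}{(2-s)(1+s)}$. It increases from $\psi(1)=1$ to $\psi(2)=\sqrt2$, and $\psi(k)>\sqrt k$ for $1<k<2$.

\begin{theorema}
Every infinite-dimensional Banach space $X$ satisfies
\begin{equation}\label{main}
K(X)\leq K^s(X)\left(1+\frac{K(X^{**})}{2}\big(K^s(X)-1\big)\right).
\end{equation}
In particular, $K^s(X)\geq\sqrt{K(X)}$. If $K(X^{**})=K(X)$, for instance if $X$ is reflexive, then $K^s(X)\geq\psi(K(X))$.
\end{theorema}

The second result shows that equality occurs in \eqref{main} for every possible value of $K(X)$. Together with Theorem~A, it determines all the pairs $(K(X),K^s(X))$ that arise from reflexive spaces.

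\begin{theoremb}
Let $1<k\leq2$ and $\psi(k)\leq s\leq k$. Then there is a real reflexive Banach space $X$ with a suppression $1$-unconditional basis such that $K(X)=k$ and $K^s(X)=s$.
\end{theoremb}

Consequently, Russo's estimate for reflexive spaces is sharp precisely when $K(X)=2$. As $k-\sqrt k$ increases on $[1,2]$, Theorems~A and~B also answer his other two questions.

\begin{corollary}
Among all infinite-dimensional Banach spaces, the largest value of $K(X)-K^s(X)$ is $2-\sqrt2$. The least value of $K^s(X)$ subject to $K(X)=2$ is $\sqrt2$. Both values are attained.
\end{corollary}

We next consider non-reflexive spaces, for which $K(X^{**})$ may exceed $K(X)$ (\cite{CGP}). Kryczka and Prus \cite{KrP} proved that every non-reflexive space satisfies $K(X)\geq\sqrt[5]4=1.319\ldots$, and \cite[Problem~5.9]{HKR} asks whether $K^s(X)$ is likewise bounded below by an absolute constant greater than one. Theorem~A already gives a positive answer, with the constant $\sqrt[5]2$. A direct argument gives more.

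\begin{theoremc}
Let $\kappa=1.3481\ldots$ be the positive solution of $\kappa^4+2\kappa=6$. Then $K^s(X)\geq\kappa$ for every non-reflexive Banach space $X$.
\end{theoremc}

Put $k_0:=\psi^{-1}(\kappa)=1.761\ldots$ If $X$ is non-reflexive and $K(X)\leq k_0$, then Theorem~C gives $K^s(X)\geq\psi(K(X))$. The three theorems thus combine as follows.

\begin{corollary}\label{all spaces}
Let $1<k\leq k_0$ or $k=2$. As $X$ ranges over all Banach spaces with $K(X)=k$, the set of values of $K^s(X)$ is exactly the interval $[\psi(k),k]$.
\end{corollary}

We do not settle the case of non-reflexive spaces with $k_0<K(X)<2$, and we do not claim that $\kappa$ is optimal; see Section~\ref{remarks}.

\section{Preliminaries}
Theorems~A and~C hold for real and complex spaces. We write $B_X$ for the closed unit ball of $X$. By \cite[Lemma~2.1]{HKR}, normalising a (symmetrically) $\sigma$-separated sequence in $B_X$ preserves its separation when $\sigma>1$, so all our lower bounds yield sequences in the unit sphere. We shall often use the following consequence of homogeneity: a $\sigma$-separated sequence $(y_n)_{n=1}^\infty$ in $X$ satisfies $\sigma\leq K(X)\sup_n\|y_n\|$, and a symmetrically $\sigma$-separated one satisfies $\sigma\leq K^s(X)\sup_n\|y_n\|$.

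\subsection{Two norms on Tsirelson's space}
The material of this subsection is needed only for Theorem~B. Let $I=\{3,4,5,\dots\}$ and let $c_{00}$ be the space of finitely supported real functions on $I$, with unit vectors $e_i$ and duality $\pair fz=\sum_if(i)z(i)$. For $E\subseteq I$, the \emph{restriction} $Ef$ agrees with $f$ on $E$ and vanishes elsewhere. We write $n\leq E$ if $n\leq\min E$, and $E<E'$ if $\max E<\min E'$. For vectors this notation refers to supports, and zero vectors are allowed anywhere in a chain $f_0<f_1<\cdots$.\smallskip

Fix $\theta\in(0,1)$ and let $\|\cdot\|_T$ be the Figiel--Johnson norm with parameter $\theta$ (\cite{Tsirelson,FiJo,CaSh}), restricted to our index set. We need only these facts: the completion $T$ of $(c_{00},\|\cdot\|_T)$ is reflexive, $(e_i)_{i\in I}$ is a normalised $1$-unconditional basis of $T$, and
\begin{equation}\label{tsirelson}
\theta\sum_{i=1}^N\|E_if\|_T\leq\|f\|_T\qquad(N\leq E_1<\dots<E_N).
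\end{equation}
Define two further norms on $c_{00}$ by
\begin{align*}
\mu(f)&:=\sup\Big\{\theta^{\frac Nn-1}\sum_{i=1}^N\|E_if\|_T\colon N\leq n\leq E_1<\dots<E_N\Big\},\\
\nu(f)&:=\sup\Big\{\theta^{\frac{N+1}n-1}\sum_{i=1}^N\|E_if\|_T\colon N+1\leq n\leq E_1<\dots<E_N\Big\},
\end{align*}
where $N,n\in\N$ and the $E_i$ are non-empty finite subsets of $I$. Neither norm increases under restrictions.

\begin{lemma}\label{two norms}
The following inequalities hold in $c_{00}$:
\begin{enumerate}
\item $\|f\|_T\leq\nu(f)\leq\mu(f)\leq\theta^{-2}\|f\|_T$;
\item $\mu(f)\leq\theta^{-2/l}\nu(f)$ if $l\in I$ and $l\leq f$;
\item $\nu(f)+\|g\|_T\leq\mu(f+g)$ if $f<g$;
\item $\mu(f_0)+\mu(f_1)+\mu(f_2)\leq\theta^{-3}\|f_0+f_1+f_2\|_T$ if $f_0<f_1<f_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first inequality in (i), take $N=1$ and $n=2$. The second is clear and the third follows from \eqref{tsirelson}. Assertion (iv) follows from (i) and \eqref{tsirelson}, because $\min I=3$.

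In (ii) and (iii) we may suppose that $f,g\neq0$. Since the weights increase when $N$ decreases, it suffices to use sets $E_i\subseteq\supp f$ in the definitions of $\mu(f)$ and $\nu(f)$. To obtain (iii), append the set $E_{N+1}=\supp g$ to such a family for $\nu(f)$. This gives a family admissible for $\mu(f+g)$, with the same weight $\theta^{(N+1)/n-1}\geq1$.

For (ii), consider a term in the supremum defining $\mu(f)$. Replacing $n$ by $\max\{n,l\}$ does not decrease it, so let $n\geq l$. If $N<n$, the term is at most $\theta^{-1/n}\nu(f)$. If $N=n$, it is at most $\theta^{-1}\|f\|_T$ by \eqref{tsirelson}, while $\nu(f)\geq\theta^{2/l-1}\|f\|_T$.
\end{proof}

\subsection{Spreading models of non-reflexive spaces}
For Theorem~C we need two classical results. By a theorem of James \cite{James}, for every non-reflexive real Banach space $X$ there are sequences $(x_n)_{n=1}^\infty$ in $B_X$ and $(x_n^*)_{n=1}^\infty$ in $B_{X^*}$ such that $\pair{x_j^*}{x_n}$ equals $1/2$ for $j\leq n$ and $0$ for $j>n$. By \cite[Proposition~1]{BrSu}, after passing to a subsequence, the limit
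$$L(a_1,\dots,a_m):=\lim_{\substack{n_1<\dots<n_m\\ n_1\to\infty}}\Big\|\sum_{i=1}^ma_ix_{n_i}\Big\|$$
exists for every finite string of reals. The next lemma uses the averaging procedure of Brunel and Sucheston \cite{BrSu2}, keeping track of symmetric separation.

\begin{lemma}\label{brackets}
Let $X$ be a non-reflexive real Banach space and let $s=K^s(X)$. Then there are seminorms $[t_1,\dots,t_m]$ on the spaces $\R^m$ $(m\in\N)$ such that:
\begin{enumerate}
\item $[1]=[0,1]=[1,1]=1$;
\item deleting an entry does not increase $[t_1,\dots,t_m]$;
\item $\min\big\{[2c,c+d,c,d],\,[c-d,c,d]\big\}\leq s\,[c,d]$ for all $c,d\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $L$ is a seminorm on each $\R^m$, it is unchanged when zeros are inserted in a string, and
\begin{equation}\label{L bounds}
\frac12\max_j\Big|\sum_{i\geq j}a_i\Big|\leq L(a)\leq\sum_i|a_i|.
\end{equation}
Moreover, for any two strings $u$ and $v$ we have, with commas denoting concatenation,
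\begin{equation}\label{L rule}
\min\{L(2u,v,v),\,L(-v,v)\}\leq s\,L(u,v).
\end{equation}
Indeed, let $\e>0$. Let $x$ be the combination, with coefficients $u$, of consecutive terms of $(x_n)_{n=1}^\infty$, and let $w_1,w_2,\dots$ be combinations with coefficients $v$ of successive later groups of terms. If $x$ starts far enough, then $\|x+w_i\|$, $\|2x+w_i+w_j\|$, and $\|w_j-w_i\|$ are within $\e$ of $L(u,v)$, $L(2u,v,v)$, and $L(-v,v)$, respectively, for all $i<j$. Apply the definition of $K^s(X)$ to $(x+w_i)_{i=1}^\infty$ and let $\e\to0$.\smallskip

Let $R_Na$ be the string obtained from $a$ by replacing each $a_i$ with $N$ copies of $a_i/N$. It is the average of $N$ strings obtained from $a$ by inserting zeros, so $L(R_Na)\leq L(a)$. As $R_MR_N=R_{MN}$, the limit
$$\Lambda(a):=\lim_{n\to\infty}L(R_{2^n}a)$$
exists. It is a seminorm, it is unchanged by the insertion of zeros, and it satisfies \eqref{L bounds} and \eqref{L rule}. Furthermore, $\Lambda(R_Na)=\Lambda(a)$ whenever $N$ is a power of $2$.

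Let $a'$ be obtained from $a$ by replacing two adjacent entries $a_i,a_{i+1}$ with their sum. We claim that $\Lambda(a')\leq\Lambda(a)$. Let $N$ be a power of $2$ and form $N$ strings from $a$ by inserting zeros as follows: the pair $(a_i,a_{i+1})$ slides through a block of $N+1$ places, while each other entry slides through its own block of $N$ places. The average of these strings differs from $R_Na'$, with one zero inserted, by a string of $\ell_1$-norm $2|a_{i+1}|/N$. Hence $\Lambda(a')=\Lambda(R_Na')\leq\Lambda(a)+2|a_{i+1}|/N$, and the claim follows.\smallskip

Finally, $\Lambda(-1,1)\geq1/2$ by \eqref{L bounds}, so we may set
$$[t_1,\dots,t_m]:=\frac{\Lambda(-t_1,\,t_1-t_2,\,\dots,\,t_{m-1}-t_m,\,t_m)}{\Lambda(-1,1)}.$$
Then (i) follows from the invariance under insertion of zeros, (ii) follows from the claim, and (iii) is \eqref{L rule} for $\Lambda$, with $u=(-c)$ and $v=(c-d,d)$.
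\end{proof}

\section{Proof of Theorem A}
The idea of applying Ramsey's theorem and then translating the sequence by one of its terms is due to Russo \cite{Russo}, who used it for weakly null basic sequences. Here we translate by a suitable fraction of a term, and we estimate the sums by means of separation in the bidual instead of a basis constant.

\begin{proof}[Proof of Theorem A]
Put $k=K(X)$, $s=K^s(X)$, and $t=K(X^{**})/2\in(0,1]$. There is nothing to prove if $s=k$. Otherwise, fix $s<s'<k'<k$ and a $k'$-separated sequence $(x_n)_{n=1}^\infty$ in $B_X$. No subsequence of it is symmetrically $s'$-separated. By Ramsey's theorem, we may therefore assume that
$$\|x_n+x_m\|\leq s'\qquad(n\neq m).$$

Let $x^{**}$ be a weak$^*$ cluster point of the sequence in $X^{**}$. The sequence $(tx_i+x^{**})_{i=1}^\infty$ is $tk'$-separated, whence
$$\sup_i\|tx_i+x^{**}\|\geq\frac{tk'}{K(X^{**})}=\frac{k'}2.$$
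Given $0<r<k'$, we can thus choose $i\in\N$ and $f\in B_{X^*}$ with ${\rm Re}\,\pair{tx_i+x^{**}}{f}>r/2$. Set $y_n:=tx_i+x_n$. Since $x^{**}$ is a cluster point, the set
$$M:=\{n>i\colon{\rm Re}\,\pair f{y_n}>r/2\}$$
is infinite. For distinct $n,m\in M$ we have
$$\|y_n+y_m\|\geq{\rm Re}\,\pair f{y_n+y_m}>r\qquad\text{and}\qquad\|y_n-y_m\|=\|x_n-x_m\|>r,$$
while
$$\|y_n\|\leq t\|x_i+x_n\|+(1-t)\|x_n\|\leq1+t(s'-1).$$
Consequently, $r\leq s(1+t(s'-1))$. Letting $r\to k'$, and then $k'\to k$ and $s'\to s$, we obtain \eqref{main}. The remaining assertions follow from $K(X^{**})\leq2$ and from the definition of $\psi$.
\end{proof}

\section{Proof of Theorem B}
If $s=k<2$, we may take $X=\ell_p$ with $2^{1/p}=k$. If $s=k=2$, we may take Tsirelson's space (\cite[Corollary~5.7]{HKR}). From now on, $1<s<k\leq2$ and $s\geq\psi(k)$.

\subsection{The construction}
Put $\delta:=s-1\in(0,1)$. The assumption $s\geq\psi(k)$ is equivalent to
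\begin{equation}\label{hyp}
1-\frac sk\leq\frac{s\delta}2,
\end{equation}
and also to $k(2-s)(1+s)\leq2s$. In particular, $k(2-s)\leq s$. For $\tau:=\frac{1-s/k}{k-1}$, a direct computation gives
$$\frac sk-2\tau=\frac{s-k(2-s)}{k(k-1)}\qquad\text{and}\qquad2-s-2\tau=(2-k)\,\frac{s-k(2-s)}{k(k-1)},$$
so that
\begin{equation}\label{tau}
2\tau\leq\min\{s/k,\,2-s\}.
\end{equation}
Choose $\eta>0$ so small that
\begin{equation}\label{eta}
1+\eta\leq s\qquad\text{and}\qquad(1+2\eta)s\leq2,
\end{equation}
and let $\mu$ and $\nu$ be the norms of Lemma~\ref{two norms} for $\theta:=(1+\eta)^{-1/3}$.\smallskip

As is customary for spaces of Tsirelson type, we define the norm through an inductively generated set of functionals. Let
$$G:=\{f\in c_{00}\colon\mu(f)\leq1\}\subseteq G':=\{f\in c_{00}\colon\nu(f)\leq1\},$$
and let $F$ consist of the vectors $\pm(e_i-(k-1)e_j)$, where $i\neq j$, together with all their restrictions. Let $H$ be the smallest subset of $c_{00}$ that contains
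\begin{equation}\label{operation}
\sigma\lambda e_j+\delta g
\end{equation}
whenever $\sigma=\pm1$, $\lambda\in\{0,1\}$, $j\in I$, and $g\in F\cup G'\cup H$ satisfy
$$g(j)=0\qquad\text{and}\qquad\sigma g(i)\leq0\quad(i>j).$$
Set $W:=F\cup G\cup H$ and $W':=F\cup G'\cup H$. Our space $X$ is the completion of $c_{00}$ under the norm
$$\|z\|:=\sup_{f\in W}\pair fz.$$

The sets $F$, $G$, $G'$ and, by induction, $H$ are symmetric and closed under restrictions. Hence $(e_i)_{i\in I}$ is a suppression $1$-unconditional basis of $X$. Induction also shows that $\|f\|_\infty\leq1$ and $\|f\|_T\leq2/(1-\delta)$ for $f\in W'$. Since $G$ contains every $f\in c_{00}$ with $\|f\|_T\leq\theta^2$, the space $X$ is isomorphic to $T^*$, and so it is reflexive.

For $i<j$ we have $e_i-(k-1)e_j\in F$ and $e_j+\delta e_i\in H$. Therefore $\|e_i\|=1$, $\|e_i-e_j\|\geq k$, and $\|e_i+e_j\|\geq s$, which gives
\begin{equation}\label{lower}
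K(X)\geq k\qquad\text{and}\qquad K^s(X)\geq s.
\end{equation}

\subsection{The upper estimates}
For $z\in c_{00}$ we consider the non-negative numbers $z^+:=\max_iz(i)$ and $z^-:=(-z)^+$. The following lemma says that the difference of two distant blocks can be large only if they have a large coordinate, and that in this case the corresponding sum is small.

\begin{lemma}\label{key}
Let $x<w<w'$ be vectors in $c_{00}$ with $w,w'\neq0$, $\|x+w\|\leq1$, and $\|x+w'\|\leq1$. Suppose that
$$m:=w^+=(w')^+\geq w^-=(w')^-.$$
Let $l=\min\supp w$ and $\e=\theta^{-2/l}-1$. Then:
\begin{enumerate}
\item $\|w-w'\|\leq\max\{km,\,s+\e\}$;
\item if $km>s$, then $\|2x+w+w'\|\leq s+\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $I$ into three consecutive intervals $I_0,I_1,I_2$ that contain the supports of $x,w,w'$, respectively, with $\min I_1=l$ (the interval $I_0$ may be empty). For $g\in c_{00}$, write $g_0,g_1,g_2$ for the corresponding restrictions. We have $\|w\|,\|w'\|\leq1$, and in particular $m\leq1$. Since $G\subseteq W$, Lemma~\ref{two norms}(ii) gives
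\begin{equation}\label{on blocks}
|\pair gw|\leq\mu(g_1)\leq(1+\e)\nu(g_1),\qquad|\pair g{w'}|\leq\mu(g_2)\leq(1+\e)\nu(g_2).
\end{equation}
It follows that $|\pair gw|$ and $|\pair g{w'}|$ are at most $1+\e$ for each $g\in W'$.\smallskip

(i) If $f\in F$, then $\pair f{w-w'}\leq km$. If $f\in G$, then Lemma~\ref{two norms}(iv) yields
$$\pair f{w-w'}\leq\mu(f_1)+\mu(f_2)\leq1+\eta\leq s.$$
If $f\in H$ has the form \eqref{operation}, then $f$ acts as $\delta g$ on at least one of the vectors $w,w'$. Hence $\pair f{w-w'}\leq1+\delta(1+\e)\leq s+\e$.\smallskip

(ii) Put $z:=2x+w+w'$ and $\rho:=(1-m)/\delta$. By \eqref{hyp} and the assumption $m>s/k$, we have $0\leq\rho\leq s/2$. We first show that
\begin{equation}\label{claim}
\pair g{x+w}\leq\rho\ \text{ and }\ \pair g{x+w'}\leq\rho\quad\text{whenever $g\in W'$ and $g\leq0$ on $I_1\cup I_2$.}
\end{equation}
Choose $j$ with $w(j)=m$, and let $h$ be the restriction of $g$ to $I\setminus\{j\}$. Then $e_j+\delta h\in H$, so
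$$m+\delta\pair g{x+w}\leq m+\delta\pair h{x+w}=\pair{e_j+\delta h}{x+w}\leq1.$$
The same argument applies to $w'$, and \eqref{claim} follows. Applying it to multiples of $g_0$, we get
\begin{equation}\label{on head}
\pair gx\leq\rho\,\nu(g_0)\qquad(g\in c_{00}).
\end{equation}
Testing $x+w$ against $F$ gives
\begin{equation}\label{negative}
(k-1)(x+w)^-\leq1-m,\qquad\text{and hence}\qquad x^-\leq\tau.
\end{equation}
We now estimate $\pair fz$ for each $f\in W$.\smallskip

\emph{Case 1: $f\in G$.} By \eqref{on blocks}, \eqref{on head}, \eqref{eta}, and parts (iv) and (iii) of Lemma~\ref{two norms},
$$\pair fz\leq2\rho\,\nu(f_0)+\mu(f_1)+\mu(f_2)\leq s\big(\nu(f_0)+\|f_1+f_2\|_T\big)\leq s\,\mu(f)\leq s.$$

\emph{Case 2: $f\in F$.} From \eqref{tau} and \eqref{negative} we have $2x^-\leq s/k<m$, so $z^-\leq m\leq z^+$. The maximum of $\pair fz$ over $F$ is therefore $z^++(k-1)z^-$, and it is attained at a functional $e_i-(k-1)e_j$ with $z(i)=z^+$. If $z^+>m$, then $i\in I_0$, and \eqref{claim} bounds the maximum by $2\rho\leq s$. If $z^+=m$, we use $z^-\leq2(x+w)^-$ and \eqref{negative} to bound it by $m+2(1-m)=1+\delta\rho\leq s$.\smallskip

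In the remaining cases, $f=\sigma\lambda e_j+\delta g\in H$ is as in \eqref{operation}.\smallskip

\emph{Case 3: $j\in I_0$.} If $\sigma=1$, then $f\leq0$ on $I_1\cup I_2$, and \eqref{claim} gives $\pair fz\leq2\rho\leq s$. Let $\sigma=-1$. We have $\pair gz\leq2$. For $g\in W$ this holds because $\|z\|\leq2$; for $g\in G'$ we have $\mu(g)\leq1+\eta$, and it follows from Case~1 and \eqref{eta}. Thus, by \eqref{tau} and \eqref{negative},
$$\pair fz\leq2x^-+2\delta\leq2-s+2\delta=s.$$

\emph{Case 4: $j\in I_1\cup I_2$.} The order of $w$ and $w'$ plays no role here, so suppose that $j\in I_1$. If $g\in W$, then
$$\pair fz=\pair f{x+w}+\delta\pair g{x+w'}\leq1+\delta=s.$$
Otherwise $g\in G'$. Put $\alpha=\nu(g_0)$, $\beta=\nu(g_1)$, and $\gamma=\nu(g_2)$. These numbers lie in $[0,1]$, and $\alpha+\beta+\gamma\leq1+\eta$ by Lemma~\ref{two norms}. If $\beta>0$, then $h:=\sigma\lambda e_j+\delta g_1/\beta$ belongs to $H$ and $f_1=(1-\beta)\sigma\lambda e_j+\beta h$. Consequently,
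$$\pair fw\leq(1-\beta)m+\beta=m+\delta\rho\beta,$$
and this inequality is trivially true when $\beta=0$. Combining it with \eqref{on blocks} and \eqref{on head}, we obtain
$$\pair fz\leq m+\delta\big(2\rho\alpha+\rho\beta+(1+\e)\gamma\big)\leq m+\delta\big(2\rho(1+\eta-\gamma)+\gamma\big)+\e.$$
The expression $2\rho(1+\eta-\gamma)+\gamma$ is affine in $\gamma\in[0,1]$. Its values at the endpoints are $\rho+(1+2\eta)\rho$ and $1+2\eta\rho$, and both are at most $1+\rho$, by \eqref{eta} and $\rho\leq s/2$. Hence $\pair fz\leq m+\delta\rho+\delta+\e=s+\e$.
\end{proof}

\begin{proof}[Proof of Theorem B]
In view of \eqref{lower}, it remains to prove that $K(X)\leq k$ and $K^s(X)\leq s$. Let $(y_n)_{n=1}^\infty$ be a sequence in $B_X$ and let $\xi>0$. By reflexivity and a gliding hump argument, after passing to a subsequence there are vectors $x<w_1<w_2<\cdots$ in $c_{00}$ with $\|y_n-x-w_n\|<\xi$. Passing to a further subsequence, we may assume that the $w_n$ are supported in successive finite intervals lying after the support of $x$, each with at least two unused indices, and that $w_n^+\in[b-\xi,b]$ and $w_n^-\in[a-\xi,a]$ for some $a,b>0$.

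Changing two coordinates of each $w_n$ by at most $\xi$, we arrange that $w_n^+=b$ and $w_n^-=a$. (An unused index serves this purpose when $w_n$ has no coordinate of the required sign.) We then divide $x$ and all the $w_n$ by $1+3\xi$, so that
$$\|x+w_n\|\leq1\qquad\text{and}\qquad\|y_n-x-w_n\|\leq6\xi\qquad(n\in\N).$$
Replacing all the vectors by their negatives if necessary, we may also assume that $b\geq a$.

Lemma~\ref{key} now applies to $x<w_n<w_{n+1}$, with $\e\leq\xi$ if $n$ is large. Since $m\leq1$, part (i) gives $\|y_n-y_{n+1}\|\leq k+13\xi$. Using part (i) if $km\leq s$ and part (ii) otherwise, we also get
$$\min\{\|y_n-y_{n+1}\|,\,\|y_n+y_{n+1}\|\}\leq s+13\xi.$$
As the sequence and $\xi$ were arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem C}
Like Kryczka and Prus \cite{KrP}, we test the separation constant on a few combinations of the terms of a James sequence. The combinations are chosen here so that either choice of sign gives a useful estimate.

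\begin{proof}[Proof of Theorem C]
Regarding a complex space as a real one affects neither reflexivity nor $K^s$, so let $X$ be real. We may suppose that $s:=K^s(X)$ is less than $3/2$. With the seminorms of Lemma~\ref{brackets}, set
$$p(b):=[b,-1]\qquad(b\geq0).$$
The function $p$ is continuous and convex. By parts (i) and (ii) of the lemma, $p(0)=1$ and $p(b)\geq\max\{b,1\}$. In particular, $p$ is non-decreasing.\smallskip

Let $s-1<c\leq1$. Then $[c,1]\leq(1-c)[0,1]+c[1,1]=1$, whereas
$$[2c,c+1,c,1]\geq[c+1]=c+1>s.$$
Part (iii) of the lemma, with $d=1$, thus forces $[c-1,c,1]\leq s$. It follows that $p(1-c)=[c-1,1]\leq s$, and letting $c\to s-1$ we obtain
$$p(2-s)\leq s.$$

Next, apply part (iii) with $c=b\geq0$ and $d=-1$. Since $[2b,b-1,b,-1]\geq p(2b)$ and $[b+1,b,-1]\geq p(b+1)$, the monotonicity of $p$ gives
$$p(\min\{2b,b+1\})\leq s\,p(b)\qquad(b\geq0).$$
We use this three times, starting from $b=2-s\in(1/2,1]$, and find successively that
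$$p(4-2s)\leq s^2,\qquad p(5-2s)\leq s^3,\qquad p(6-2s)\leq s^4.$$
Hence $6-2s\leq s^4$, that is, $s\geq\kappa$.
\end{proof}

\section{Concluding remarks}\label{remarks}
Corollary~\ref{all spaces} leaves out the range $k_0<k<2$. For such $k$, our results give
$$\max\{\kappa,\sqrt k\}\leq\inf\{K^s(X)\colon K(X)=k\}\leq\psi(k).$$
For example, when $k=1.9$ the infimum lies between $1.378$ and $1.389$.

\begin{problem}\label{window}
Does $K^s(X)\geq\psi(K(X))$ hold for every infinite-dimensional Banach space~$X$?
\end{problem}

A counterexample would have to satisfy $k_0<K(X)<K(X^{**})$ and $\kappa\leq K^s(X)<\sqrt2$. The question is therefore tied to the following one.

\begin{problem}
What is the infimum of $K^s(X)$ over all non-reflexive Banach spaces?
\end{problem}

If this infimum were at least $\sqrt2$, Problem~\ref{window} would have a positive answer. Finally, the spaces in Theorem~B are real, and their construction depends on the signs of coordinates. We do not know whether $\psi$ remains optimal for complex spaces.

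\end{document}
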